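\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjT}{Conjecture T}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Fibrations and complex structures on $S^1\times M^3$]
{Fibrations and complex structures on $S^1\times M^3$:\\
a short proof of Etg\"u's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K43, 57K41, 32J15}
\keywords{Symplectic 4--manifold, Lefschetz fibration, Seifert fibration,
holomorphic 1--form, Alexander polynomial}

\begin{abstract}
Let $M$ be a closed 3--manifold containing no fake 3--cell. Etg\"u proved that
$M$ fibers over the circle when $S^1\times M$ is symplectic and also carries a
Lefschetz fibration, a Seifert fibration or a complex structure. We give a short
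proof, in which every case ends with Stallings' fibration theorem. It needs
neither the Thurston norm, nor the theory of Seifert fibered 3--manifolds, nor
separability properties of 3--manifold groups, nor the classification of complex
surfaces.
\end{abstract}

\maketitle

\section{Introduction}

By a construction of Thurston \cite{Th}, the product of a circle with an oriented
surface bundle over the circle is symplectic. Taubes proposed the converse.

\begin{conjT}
A closed, oriented 3--manifold whose product with $S^1$ is symplectic is a surface
bundle over $S^1$.
\end{conjT}

Chen and Matveyev \cite{CM} treated the symplectic forms that come from Lefschetz
fibrations. Building on their work, Etg\"u obtained the following theorem, of
which we give a new proof.

\begin{thm}[Etg\"u \cite{Et}]\label{main}
Let $M$ be a closed 3--manifold containing no fake 3--cell, and let $S^1\times M$
be symplectic. Then $M$ fibers over $S^1$ provided that $S^1\times M$ carries one
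of the following:
\begin{itemize}
\item[(L)] a Lefschetz fibration;
\item[(S)] a Seifert fibration;
\item[(K)] a K\"ahler structure;
\item[(C)] a complex structure.
\end{itemize}
\end{thm}

No compatibility between the extra structure and the symplectic form is assumed.
By Perelman's work the condition on fake 3--cells always holds, but we do not use
this.

The closest earlier work is that of Bowden \cite{Bo}, who simplified the proof by
means of Stallings' theorem and extended it to circle bundles. Both his proof and
Etg\"u's rely on Gabai's theorem on singular surfaces to exclude singular fibers,
on the recognition of Seifert fibered 3--manifolds by their fundamental groups, and
on the Enriques--Kodaira classification. Etg\"u also uses Wall's geometric
structures on elliptic surfaces and a theorem of Biquard. Bowden instead uses the
Thurston norm of Seifert fibered spaces and Kojima's theorem on finite covers of
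toroidal 3--manifolds. We replace all of these by three direct arguments.
\begin{enumerate}
\item Reflecting the circle factor makes the node of a singular fiber negative.
After one blow-up this violates the adjunction inequality.
\item Given a fibration by tori or spheres, any class in $H^1(M;\Z)$ which is
nonzero on the fiber has finitely generated kernel. If there is no such class, then
the base is a torus, or else the Alexander polynomial of $M$ vanishes modulo a
prime, which Taubes' theorem forbids.
\item A holomorphic 1--form on $S^1\times M$ either has no zeros, and so gives a
fibration over $S^1$, or its zeros give a fibration by tori or spheres.
\end{enumerate}

\begin{rem}
Friedl and Vidussi have proved Conjecture T in general \cite{FV2}, by showing that
twisted Alexander polynomials detect fibered 3--manifolds. Their shorter second
proof \cite{FV3} rests on geometrization and on Wise's separability theorems. We use
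none of these results and do not reprove the general conjecture. Like all the proofs
just mentioned, ours does use Seiberg--Witten theory, though not for (K).
\end{rem}

Section 2 states the results we quote. Sections 3, 4 and 5 contain the three
arguments above, in that order. Statement (L) is deduced in Section 4, and the other
statements in Section 5. As in \cite{Et}, manifolds are smooth, connected and
oriented, and so are the bases of fibrations.

\section{Background}

Write $X=S^1\times M$ and $\pi_1(X)=\langle t\rangle\times G$, where $G=\pi_1(M)$.
We identify $H^1(M;\Z)$ with the group of homomorphisms $\pi_1(X)\to\Z$ that kill
$t$.

Every class in $H_2(X;\Z)$ is uniquely a sum $S+T$, where $S\in H_2(M;\Z)$ and
$T=[S^1\times\gamma]$ for a knot $\gamma\subset M$. The two summands of $H_2(X;\Z)$
are isotropic, and dual to each other modulo torsion. So the intersection form of
$X$ is even and $b_+(X)=b_1(M)$. In particular $b_1(M)\ge1$ if $X$ is symplectic.
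Also $\chi(X)=0$.

\subsection{Stallings' theorem}

\begin{thm}[Stallings \cite{St}]\label{stallings}
Suppose that $M$ contains no fake 3--cell. If some nonzero $\phi\in H^1(M;\Z)$ has
finitely generated kernel in $G$, or equivalently in $\pi_1(X)$, then $M$ fibers
over $S^1$.
\end{thm}

The theorem is usually stated for irreducible $M$, and the reduction to that case is
standard \cite[Chapter 11]{He}. In a nontrivial free product, a finitely generated
normal subgroup is trivial or of finite index. So $G$ is not such a product. Having
no fake 3--cell, $M$ is then prime, hence irreducible or $S^1\times S^2$.

\subsection{Lefschetz fibrations}

A Lefschetz fibration is a map $f\colon X\to B$ onto a closed surface which has the
form $z_1^2+z_2^2$, in orientation-preserving charts, near each critical point. We
use the following facts from \cite[Sections 8.1 and 10.2]{GS}. After lifting $f$ to
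a finite cover of $B$ and perturbing it, we may and do assume that each fiber is
connected and contains at most one critical point. If the regular fiber $F$ has
genus $g$, the base has genus $h$, and there are $n$ critical points, then
\begin{equation}\label{euler}
0=\chi(X)=4(g-1)(h-1)+n .
\end{equation}
A singular fiber is either a union of two surfaces of square $-1$, or an immersed
connected surface of genus $g-1$ with one positive double point. If $g\ge2$, then by
Gompf's theorem $X$ has a symplectic form, inducing the given orientation, for which
$F$ is symplectic.

\subsection{Seiberg--Witten invariants}

Let $(Y,\omega)$ be a closed symplectic 4--manifold, with canonical class $K$ and
canonical $\mathrm{Spin}^c$ structure $\mathfrak s_\omega$.

\begin{thm}[Taubes \cite{Ta1,Ta2}]\label{taubes}
If $b_+(Y)>1$, then $SW_Y(\mathfrak s_\omega)=\pm1$, and $SW_Y(\mathfrak s)=0$ for
every $\mathfrak s\ne\mathfrak s_\omega$ with
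$c_1(\mathfrak s)\cdot[\omega]=c_1(\mathfrak s_\omega)\cdot[\omega]$.
\end{thm}

\begin{thm}[Adjunction inequality]\label{adj}
Let $\Sigma\subset Y$ be a closed, connected, embedded surface of positive genus and
square zero. If $b_+(Y)=1$, assume that $[\omega]\cdot\Sigma>0$. Then
$K\cdot\Sigma\le 2g(\Sigma)-2$.
\end{thm}

For $b_+>1$ this combines \cite{KM} with \cite{Ta1}. For $b_+=1$ it is
\cite[Theorem E]{LL}.

Let $H=H_1(M;\Z)/\mathrm{Torsion}$, and let $\widehat M$ be the cover of $M$ with
deck group $H$. Present the $\Z[H]$--module $H_1(\widehat M;\Z)$ with $d$
generators. The Alexander polynomial $\Delta_M\in\Z[H]$ is the greatest common
divisor of the $d\times d$ minors of the presentation matrix.

\begin{thm}[Meng--Taubes \cite{MT}]\label{mt}
If $b_1(M)>1$, then $SW_X$ is supported on pull-backs of $\mathrm{Spin}^c$
structures $\mathfrak s$ on $M$, and up to a unit
\[
\Delta_M=\sum_{\mathfrak s}SW_X(\mathrm{pr}^*\mathfrak s)\,
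\bigl[\tfrac12c_1(\mathfrak s)\bigr],
\]
where the bracket denotes the Poincar\'e dual in $H$.
\end{thm}

See \cite{OT} for the passage from $M$ to $X$, and \cite{Tu} for the passage from
Milnor torsion to $\Delta_M$.

\subsection{Fibrations over 2--orbifolds}

A Seifert fibration $X\to B$ is a torus bundle away from finitely many fibers, near
each of which it is the product of a circle with a fibered solid torus. Let
$f\colon X\to B$ be a surface bundle, a Seifert fibration or a holomorphic map onto a
smooth curve, with connected fibers. Let $N\subset\pi_1(X)$ be the image of the
fundamental group of a regular fiber $F$. There is a standard exact sequence
\begin{equation}\label{seq}
1\longrightarrow N\longrightarrow\pi_1(X)\stackrel{q}{\longrightarrow}Q
\longrightarrow1,
\end{equation}
where
\begin{equation}\label{pres}
Q=\Bigl\langle a_1,b_1,\dots,a_h,b_h,x_1,\dots,x_k \Bigm|
x_1^{m_1},\dots,x_k^{m_k},\ \prod_i[a_i,b_i]\prod_j x_j\Bigr\rangle .
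\end{equation}
Here $h$ is the genus of $B$, and the $m_j\ge2$ are the multiplicities of the
multiple fibers. The multiplicity of a fiber is the greatest common divisor of the
multiplicities of its components.

To obtain \eqref{seq}, delete the nonregular fibers. What remains is a bundle, whose
fundamental group modulo the image of $\pi_1(F)$ is that of the punctured base.
Restoring the fibers kills the meridians of their components, and the meridian of a
component of multiplicity $m$ winds $m$ times around the puncture.

If $h=1$ and $k=0$, then $Q=\Z^2$. In all other cases with $h\ge1$, the group $Q$ is
a cocompact Fuchsian group, and so has trivial center.

\subsection{Complex surfaces}\label{cx}

On a compact complex surface, K\"ahler or not, holomorphic 1--forms are closed, and
they form a space of dimension $\lfloor b_1/2\rfloor$ \cite[Section IV.2]{BHPV}. An
irreducible curve $C$ satisfies the adjunction formula
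$K\cdot C+C^2=2p_a(C)-2\ge-2$.

\section{Lefschetz fibrations on $S^1\times M$}

The next proposition is due to Chen and Matveyev \cite{CM} for symplectic fibrations
and to Etg\"u \cite{Et} in general. As in \cite{CM}, we compare $K\cdot F$ with the
genus of a singular fiber, but a reflection takes the place of Gabai's theorem.
Removing a negative double point by blowing up is a familiar device \cite{FS}, as is
the use of Seiberg--Witten theory for both orientations \cite{Ko}.

\begin{prop}\label{nocrit}
A Lefschetz fibration on $X$ has no critical points. Hence it is a surface bundle
whose fiber or base is a torus.
\end{prop}

\begin{proof}
Suppose that $F_0$ is a singular fiber. The intersection form is even, so $F_0$ is
an immersed connected surface of genus $g-1$ with one positive double point. Thus
$g\ge1$, and \eqref{euler} excludes $g=1$. Give $X$ Gompf's symplectic form
$\omega$. Since $F$ is symplectic of square zero, $[\omega]\cdot F>0$ and
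$K\cdot F=2g-2$.

Let $r\colon X\to X$ be a reflection of the circle factor. Write $[F]=S+T$ as in
Section 2, so that $r_*[F]=S-T$. We choose a class $A=\pm r_*[F]$ as follows.
\begin{itemize}
\item If $b_+(X)>1$, take $A=S-T$. Theorem \ref{adj}, applied to the torus
$S^1\times\gamma$ with both of its orientations, gives $K\cdot T=0$.
\item If $b_+(X)=1$, the two summands of $H_2(X;\Z)$ have rank one. As
$2S\cdot T=F^2=0$, one of $S$ and $T$ is torsion. Choose the sign so that $A=[F]$
modulo torsion. Then $[\omega]\cdot A>0$.
\end{itemize}
In both cases $A^2=0$ and $K\cdot A=2g-2$.

Orient $r(F_0)$ so that it represents $A$. Its double point is negative, because $r$
reverses the orientation of $X$, while reversing that of the surface does not affect
the sign. Take an oriented chart in which the two sheets are the coordinate axes of
$\C^2$, and blow up the origin. The proper transform is an embedded connected surface
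$\Sigma\subset X\#\overline{\C P^2}$ of genus $g-1\ge1$. It meets the exceptional
sphere twice with opposite signs, so $[\Sigma]=A$.

The blow-up has the same $b_+$ as $X$. It carries a symplectic form of class
$[\omega]-\varepsilon e$ with canonical class $K+e$, where $e$ is dual to the
exceptional sphere. As $e\cdot A=0$, Theorem \ref{adj} gives
\[
2g-2=(K+e)\cdot\Sigma\le 2(g-1)-2,
\]
which is absurd. So $n=0$, and \eqref{euler} gives $g=1$ or $h=1$.
\end{proof}

\section{Seiberg--Witten invariants and fibrations over 2--orbifolds}

The following criterion serves for all four parts of Theorem \ref{main}.

\begin{prop}\label{crit}
Suppose that $X$ is symplectic and that $M$ contains no fake 3--cell. Suppose also
that there is an exact sequence \eqref{seq}, with $N$ finitely generated and $Q$ as
in \eqref{pres}. If $Q=\Z^2$ or $N$ is abelian, then $M$ fibers over $S^1$.
\end{prop}

The proof uses a weak form of the known constraints on the Alexander polynomial
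(compare \cite{Kr,FV1}).

\begin{lem}\label{torsion}
If $X$ is symplectic and $b_1(M)>1$, then $H_1(\widehat M;\F_p)$ is a torsion
$\F_p[H]$--module for every prime $p$.
\end{lem}

\begin{proof}
By Theorems \ref{taubes} and \ref{mt}, the coefficient of $\Delta_M$ to which
$\mathfrak s_\omega$ contributes is $\pm1$. So one of the minors defining $\Delta_M$
is nonzero modulo $p$. This minor annihilates $H_1(\widehat M;\Z)$, and hence
$H_1(\widehat M;\F_p)=H_1(\widehat M;\Z)\otimes\F_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
By Theorem \ref{stallings}, it is enough to find a nonzero homomorphism
$\phi\colon\pi_1(X)\to\Z$ which kills $t$ and has finitely generated kernel.

\smallskip
\noindent\textbf{Case 1: $Q=\Z^2$.}
Choose a nonzero $\psi\colon\Z^2\to\Z$ that kills $q(t)$, and let $\phi=\psi q$. Its
kernel contains $N$ with quotient $\Z$, so it is finitely generated.

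\smallskip
\noindent\textbf{Case 2: $N$ is abelian and some $\phi\in H^1(M;\Z)$ is nonzero on
$N$.}
Then $N\cdot\ker\phi$ has finite index in $\pi_1(X)$. So $q(\ker\phi)$ has finite
index in $Q$ and is finitely generated. The subgroup $N\cap\ker\phi$ of the finitely
generated abelian group $N$ is finitely generated too. Hence so is $\ker\phi$.

\smallskip
\noindent\textbf{Case 3: $Q\ne\Z^2$ and every $\phi\in H^1(M;\Z)$ vanishes on $N$.}
We show that this cannot happen. The projection $\pi_1(X)\to H$ now factors through
a surjection $\rho\colon Q\to H$. As $H$ is free abelian and nonzero, $\rho$ kills
the $x_j$ and $h\ge1$. Thus $Q$ has trivial center, so $q(t)=1$ and $q(G)=Q$. The
surjections $G\to Q\to H$ give
\begin{equation}\label{betti}
b_1(M)=2h\ge2 .
\end{equation}
They also show that $\pi_1(\widehat M)=\ker(G\to H)$ maps onto $\ker\rho$. By Lemma
\ref{torsion}, $H_1(\ker\rho;\F_p)$ is therefore a torsion module over the domain
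$\Lambda=\F_p[H]$, for every prime $p$.

We compute this module from the cover, with deck group $H$, of the 2--complex of the
presentation \eqref{pres}. It is the middle homology of the cellular chain complex
\[
\Lambda^{k+1}\stackrel{\partial}{\longrightarrow}\Lambda^{2h+k}
\longrightarrow\Lambda ,
\]
so its rank is at least $2h+k-1-\operatorname{rank}\partial$. If $k=0$, then $h\ge2$
and the rank is at least $2h-2>0$. If $k>0$, let $p$ divide $m_1$. Since $\rho$ kills
$x_1$, the boundary of a lift of the cell $x_1^{m_1}$ runs $m_1$ times around one
edge, and so is zero modulo $p$. Then $\operatorname{rank}\partial\le k$, and the
rank of the module is at least $2h-1>0$. Either way the module is not torsion, a
contradiction.
\end{proof}

\begin{rem}
Case 1 is Bowden's argument \cite{Bo}, and the centrality of $t$ is exploited in
\cite{CM,Et,Bo}. The count in Case 3 is a version modulo $p$ of the familiar
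computation of the twisted cohomology of an orbifold group (compare \cite{Be}).
\end{rem}

\begin{proof}[Proof of {\rm(L)} in Theorem \ref{main}]
By Proposition \ref{nocrit}, $X$ is a surface bundle whose base or fiber is a torus.
In \eqref{seq}, accordingly, $Q=\Z^2$ or $N$ is abelian. Apply Proposition
\ref{crit}.
\end{proof}

\section{Complex structures and Seifert fibrations}

In place of the classification of complex surfaces, we look at the zeros of a single
1--form. The tools are classical: a Chern class count, the identity behind Zariski's
lemma \cite[Section III.8]{BHPV}, and the Mittag-Leffler problem. For related results
on K\"ahler surfaces, see Schreieder \cite{Sc}.

\begin{prop}\label{zeros}
Suppose that $X$ has a complex structure, and a nonzero holomorphic 1--form $\alpha$
that vanishes at some point. Then $X$ maps holomorphically onto a smooth curve, with
connected fibers and with regular fiber of genus at most one.
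\end{prop}

\begin{proof}
Let $K$ be the canonical class of the complex structure, and let $D$ be the
divisorial part of the zeros of $\alpha$, with multiplicities. As a section of
$\Omega^1_X(-D)$, the form $\alpha$ has isolated zeros. Each counts positively, and
their total is
\[
c_2(\Omega^1_X(-D))=\chi(X)-K\cdot D+D^2=D^2-K\cdot D .
\]
Hence $K\cdot D\le D^2$. Also $D\ne0$, since otherwise $\alpha$ would have no zeros.

As $\alpha$ is closed, near each point of $D$ it has a unique holomorphic primitive
vanishing on $D$. These patch to a function $u$ on a neighborhood $U$ of $D$. Write
$\operatorname{div}(u)=\sum Z_i+R$, where $Z_i$ is a positive multiple of the $i$th
irreducible component $C_i$ of $D$, and $R\ge0$ is a divisor on $U$ containing no
$C_i$. From $\operatorname{div}(u)\cdot Z_i=0$ we get, for all real $y_i$,
\begin{equation}\label{zariski}
\Bigl(\sum_i y_iZ_i\Bigr)^2
=-\sum_i y_i^2\,R\cdot Z_i-\sum_{i<j}(y_i-y_j)^2\,Z_i\cdot Z_j\le0 .
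\end{equation}

If $K\cdot C_i<0$ for some $i$, then $C_i^2>-2$ by the adjunction formula. Being even
and nonpositive, $C_i^2$ is zero, and we put $E=C_i$. Otherwise
$0\le K\cdot D\le D^2\le0$, and we put $E=D$. In both cases $E^2=0$, and
$K\cdot C_i\le0$ for each component $C_i$ of $E$.

Since $E$ gives equality in \eqref{zariski}, it meets neither $R$ nor the remaining
components of $D$. So $E$ has a compact neighborhood $V\subset U$ in which $u$
vanishes only on $E$. For a small regular value $c$, the level set $V\cap u^{-1}(c)$
misses $\partial V$. It is thus a nonempty compact smooth curve, homologous to the sum
of the $Z_i$ supported in $E$, and so $K$ is nonpositive on it. Its normal bundle is
trivial, so by the adjunction formula it has a component $F_c$ of genus at most one.

The curves $F_c$ are disjoint. The obstruction to realizing the principal part
$1/(u-c)$ along $F_c$ by a meromorphic function on $X$ lies in $H^1(X,\mathcal O_X)$.
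This space has finite dimension and there are infinitely many $c$, so some nontrivial
finite linear combination is unobstructed. We obtain a meromorphic function $f$ which
differs from $\lambda_c/(u-c)$ by a holomorphic function near each of finitely many
$F_c$, with $\lambda_c\ne0$, and is holomorphic elsewhere. So $f$ is a holomorphic map
$X\to\C P^1$, and $\infty$ is a regular value whose preimage is a nonempty union of
curves $F_c$. The Stein factorization of $f$ has these curves as regular fibers, and
is the required map.
\end{proof}

\begin{proof}[Proof of {\rm(K)} and {\rm(C)} in Theorem \ref{main}]
It suffices to prove (C). Since $b_1(X)=b_1(M)+1\ge2$, there is a nonzero holomorphic
1--form $\alpha$ by Section \ref{cx}. If $\alpha$ has a zero, Proposition \ref{zeros}
gives a sequence \eqref{seq} with $N$ finitely generated and abelian, and Proposition
\ref{crit} applies.

If $\alpha$ has no zero, we use Tischler's argument \cite{Ti}. Multiply $\alpha$ by a
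nonzero constant so that its period on $t$ has real part zero. Then
$\operatorname{Re}\alpha$ is a closed, nowhere vanishing real form whose class is
pulled back from $M$. By adding a small closed form pulled back from $M$ and rescaling,
we make its periods integral without creating zeros. It then integrates to a
submersion $X\to S^1$, which is a bundle with compact fiber. The induced homomorphism
$\pi_1(X)\to\Z$ is nonzero, kills $t$ and has finitely generated kernel. So $M$ fibers
by Theorem \ref{stallings}.
\end{proof}

\begin{rem}
If $X$ is K\"ahler, then $b_1(M)=b_1(X)-1$ is odd, and Case 3 in the proof of
Proposition \ref{crit} ends already at \eqref{betti}. The proof of (K) therefore uses
no gauge theory.
\end{rem}

\begin{proof}[Proof of {\rm(S)} in Theorem \ref{main}]
A Seifert fibration gives a sequence \eqref{seq} in which $N$ is a quotient of $\Z^2$.
Apply Proposition \ref{crit}.
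\end{proof}

\end{document}
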